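\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{An Explicit Mechanism for Pricing with Unreliable Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller whose private signal either equals the buyer's valuation or is an independent draw from the prior, and a buyer who knows which is the case. Tang, Tao, and Wang determined the optimal tradeoff between consistency and robustness in this model, using infinite-dimensional linear programming duality and a sequence of reductions of the worst-case instance.

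We give a short, elementary proof of their theorem by writing down a mechanism that attains the tradeoff. The seller converts the quantile of his signal into a revenue target, charges the highest price that meets the target, and adds a fair bet on the signal. Robustness is then the mean of the target, which does not depend on the prior, and consistency follows from one pointwise inequality. The proof covers all priors and all consistency levels, and uses neither duality nor any optimization over priors.
\end{abstract}

\section{Introduction}

We study the sale of one item to one buyer by a seller who holds a prediction of her valuation. Without the prediction, the best he can do is to post the monopoly price of the prior~\cite{Mye81}. With a prediction known to be correct, he can collect her entire valuation. Tang, Tao, and Wang~\cite{TTW26a} asked how much of each benchmark one mechanism can secure when the seller cannot tell a correct prediction from a hallucinated one, and they found the exact answer.

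Their proof bounds the value of a linear program through its dual. It shows that a good mechanism exists for each prior, but describes it only as the solution of that program, except in special cases such as perfect consistency. This leaves a natural question:
\begin{quote}
Is there one explicit pricing rule that attains the whole frontier, and can its guarantee be checked directly?
\end{quote}
We answer both parts affirmatively.

\subsection{The Model}

The model is that of~\cite{TTW26a}. A prior $\F$ is common knowledge, the buyer has a valuation $v$, and the seller privately sees a signal $s$. There are two regimes.
\begin{itemize}
\item In the \emph{accurate} regime, $v$ is arbitrary and $s=v$. A mechanism is \emph{$C$-consistent} if it always collects at least $Cv$ in this regime.
\item In the \emph{hallucinatory} regime, $v$ and $s$ are independent draws from $\F$. A mechanism is \emph{$R$-robust} if its expected revenue in this regime is at least $R$ times the monopoly revenue $\opt(\F)$.
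\end{itemize}
The buyer knows the regime and the seller does not. Section~\ref{sec:prelim} gives the formal definitions.

\subsection{Our Results}

Our contribution is a new proof of the main theorem of~\cite{TTW26a}.

\begin{theorem}[Tang, Tao, and Wang~\cite{TTW26a}]\label{thm:frontier}
Let $C\in[0,1]$, and set
\[
\varphi_C(\beta)\triangleq 1+\beta-C(\beta+\beta^2)\ln\Bigl(1+\frac1\beta\Bigr),
\qquad
R^\star(C)\triangleq\inf_{\beta>0}\varphi_C(\beta).
\]
\begin{itemize}
\item (Achievability) If $R\le R^\star(C)$, then every prior admits a $C$-consistent and $R$-robust mechanism.
\item (Optimality) If $R>R^\star(C)$, then some prior admits no such mechanism.
\end{itemize}
\end{theorem}

\paragraph{Technical Overview.}
The original proof reduces the design problem to a linear program over price distributions, using convex conjugates, and passes to the dual. It then finds the worst prior for each dual solution, simplifies the dual solution twice, and minimizes over the remaining parameters. We replace this chain by two steps.

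\emph{Step 1: Consistency as a Budget.} Suppose the seller offers a hidden price $t$ that depends on $s$. A buyer who knows that $s=v$ gains the discount $(s-t)^+$ from this offer, while consistency allows her to keep $(1-C)s$. A fair bet on $s$ moves money between realizations of the signal at no cost to a buyer in the hallucinatory regime. It is therefore enough for the discount to be at most $(1-C)s$ \emph{on average} (Lemma~\ref{lem:bet}).

\emph{Step 2: Randomizing the Revenue Instead of the Price.} The new idea is to fix in advance the distribution of the fraction of $\opt(\F)$ that the seller aims to earn. He reads this target off the quantile of $s$ and takes the highest price that meets it. The revenue guarantee is then immediate for every prior. The probability that the discount covers a given point is the probability that a uniform quantile falls in an explicit interval, and integrating this bound verifies the budget (Lemma~\ref{lem:target}). A logarithmic target distribution gives $R^\star(C)$ (Lemma~\ref{lem:log}).

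For optimality we use the hard priors of~\cite{TTW26a} and bound their revenue by a direct calculation (Lemma~\ref{lem:hard}).

\subsection{Related Work}

\paragraph{Pricing with Unreliable Signals.}
To our knowledge, the proof in~\cite{TTW26a} is the only earlier proof of Theorem~\ref{thm:frontier}. We invoke none of its lemmas, but we borrow several of its ideas. These are the penalized guess of the signal, the use of signal-dependent transfers to implement an averaged constraint, and the hidden price that it uses for $C=1$. The hard priors are also from that paper, and Lemma~\ref{lem:hard} is in essence its dual certificate written out by hand. The paper further characterizes the optimal mechanism for each fixed prior, which we neither need nor recover. Hallucinated predictions were studied earlier, in a Bayesian model, by Lobel, Moreira, and Mouchtaki~\cite{LMM25}. The consistency--robustness framework is due to Lykouris and Vassilvitskii~\cite{LV21}.

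\paragraph{Mechanism Design with Private Signals.}
Side bets on information that the buyer cannot see go back to Cr\'emer and McLean~\cite{CM88}. The value of concealing a signal or a sample from the buyer is studied in~\cite{FLLT18,FHL21,TTW26b}.

\paragraph{Robust Pricing.}
Random prices with density proportional to $1/t$ are a standard tool against an unknown valuation~\cite{BS08,EM10}; see also the survey~\cite{Har26}. Our rule induces prices of this form on the hard prior. On other priors it keeps the distribution of the revenue target and lets the prices adapt.

\section{Preliminary}\label{sec:prelim}

As in~\cite{TTW26a}, valuations lie in $[0,v_{\max}]$. Unbounded priors are discussed at the end of Section~\ref{sec:main}. For $V\sim\F$, write
\[
S(v)\triangleq\P[V\ge v],\qquad r(v)\triangleq vS(v),\qquad \mu\triangleq\E[V]=\int_0^\infty S(v)\dd v .
\]
The revenue curve $r$ is upper semicontinuous. Hence it attains its maximum $\opt(\F)$ at some price $p^*$, and the sets $\{v:r(v)\ge y\}$ are closed.

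The buyer's type is a pair $(v,\theta)$, where $\theta\in\{\sA,\sH\}$ names the regime. A mechanism maps the signal $s$ and a reported type $(w,\theta)$ to an allocation probability $x(s,w,\theta)\in[0,1]$ and a payment $p(s,w,\theta)\in\mathbb{R}$. Type $(v,\sA)$ evaluates the utility $vx-p$ at $s=v$, and type $(v,\sH)$ evaluates it in expectation over $s\sim\F$. Mechanisms must be incentive compatible (IC) and individually rational (IR): for each type, the truthful report maximizes utility and makes it nonnegative.\footnote{The program in~\cite{TTW26a} omits deviations to $\sA$-reports, since they can be deterred by a penalty. Our mechanisms satisfy all IC constraints, and our upper bound uses only those in that program, so the proof is valid under either convention.} The two guarantees are
\[
\text{Consistency: } p(v,v,\sA)\ge Cv\ \text{ for all } v,
\qquad
\text{Robustness: } \E_{s,v\sim\F}[p(s,v,\sH)]\ge R\cdot\opt(\F).
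\]

If $\F$ is a point mass, posting the price $s$ is $1$-consistent and $1$-robust. We therefore assume that the largest atom of $\F$ has mass $m<1$ (with $m=0$ if there is no atom), and we choose the unit of money so that $\opt(\F)=1$. Then
\begin{equation}\label{eq:norm}
0\le r\le 1,\qquad p^*\ge1,\qquad \int_0^{p^*}S(v)\dd v\ \ge\ p^*S(p^*)=1 .
\end{equation}

\section{Mechanisms with Hidden Prices}\label{sec:hidden}

In this section, we construct a family of mechanisms indexed by a distribution of revenue targets. Two members of the family settle achievability for $C=0$ and $C=1$.

\subsection{Consistency as a Budget}

A \emph{price rule} assigns to each signal $s$ a possibly random price $t\in[0,v_{\max}]$. In this section, unconditional expectations are over $s\sim\F$ and the randomness of the rule.

\begin{lemma}\label{lem:bet}
If a price rule satisfies $\E[(s-t)^+]\le(1-C)\mu$, then there is a $C$-consistent and $\E[r(t)]$-robust mechanism.
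\end{lemma}

\begin{proof}
Define
\[
d(s)\triangleq\E[(s-t)^+\mid s],\qquad g(s)\triangleq d(s)-(1-C)s,\qquad b(s)\triangleq g(s)-\E[g(s)] .
\]
The bet $b$ has mean zero, and $b\ge g$ because $\E[g(s)]\le0$ by hypothesis. Consider the following mechanism.
\begin{itemize}
\item On report $(w,\sH)$, draw $t$ and sell at price $t$ if $w\ge t$. With or without a sale, also charge $b(s)$.
\item On report $(w,\sA)$, sell at price $Cs$ if $w=s$. Otherwise keep the item and charge the fine $v_{\max}/(1-m)$.
\end{itemize}

\paragraph{Accurate-signal case.}
The truthful report of type $(v,\sA)$ gives her utility $(1-C)v\ge0$ and gives the seller $Cv$. Any other $\sA$-report is fined. An $\sH$-report gives her at most $d(v)-b(v)\le d(v)-g(v)=(1-C)v$.

\paragraph{Hallucinatory-signal case.}
Since the bet is fair, type $(v,\sH)$ gets $\E[(v-t)\ind[t\le w]]$ from the report $(w,\sH)$. This is maximized, and is nonnegative, at $w=v$. An $\sA$-report is fined with probability at least $1-m$, so it gives her at most $v-v_{\max}\le0$. Finally, $v\sim\F$ is independent of $t$, so the expected revenue is $\E[tS(t)]=\E[r(t)]$.
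\end{proof}

\subsection{Pricing by a Revenue Target}

Fix a continuous nondecreasing function $G:[0,1]\to[0,1]$ with $G(0)=0$. Given the signal $s$, the seller sets the price as follows.
\begin{enumerate}
\item Draw the \emph{quantile} $q$ uniformly from the interval $\bigl[\P[V>s],\,\P[V\ge s]\bigr]$.
\item Set the \emph{target} $Y\triangleq\max\{y\in[0,1]:G(y)\le q\}$.
\item Let $t$ be the highest price in $[0,v_{\max}]$ with $r(t)\ge Y$.
\end{enumerate}
The price $p^*$ meets every target, so $t$ exists and $t\ge p^*$. Step 1 spreads each atom evenly over its interval of quantiles, so $q$ is uniform on $[0,1]$ when $s\sim\F$.

\begin{lemma}\label{lem:target}
For $v\ge1$, let $\psi(v)\triangleq\max_{y\in[0,1]}\bigl(Cy/v-G(y)\bigr)$. If $\int_1^\infty\psi(v)\dd v\le1-C$, then every prior admits a $C$-consistent and $\bigl(1-\int_0^1G(y)\dd y\bigr)$-robust mechanism.
\end{lemma}

\begin{proof}
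We apply Lemma~\ref{lem:bet} to the rule above. For $y\in[0,1]$, we have $Y\ge y$ exactly when $q\ge G(y)$. Hence
\[
\E[r(t)]\ \ge\ \E[Y]\ =\ 1-\int_0^1G(y)\dd y .
\]

It remains to check the budget. Suppose that $t<v\le s$. Then $v>p^*$, and $q\le S(s)\le S(v)$. Moreover, the price $v$ is higher than $t$, so it misses the target. Thus $r(v)<Y$, and $G(r(v))\le G(Y)\le q$. We conclude that $q$ lies in the interval $[G(r(v)),S(v)]$. Therefore, for every $v>p^*$,
\begin{equation}\label{eq:key}
\P[t<v\le s]\ \le\ \bigl(S(v)-G(vS(v))\bigr)^+\ \le\ (1-C)S(v)+\psi(v).
\end{equation}
The second inequality uses $\psi(v)\ge CS(v)-G(vS(v))$ and $\psi(v)\ge0$, which follow by taking $y=vS(v)$ and $y=0$ in the definition of $\psi$. Integrating and using \eqref{eq:norm}, we obtain
\[
\E[(s-t)^+]=\int_{p^*}^\infty\P[t<v\le s]\dd v\ \le\ (1-C)(\mu-1)+(1-C)\ =\ (1-C)\mu .\qedhere
\]
\end{proof}

\paragraph{Warm-up: the endpoints.}
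For $C=0$, take $G\equiv0$. Then $\psi\equiv0$, and the robustness is $1=R^\star(0)$. For $C=1$, take $G(y)=y$, so that the target is the quantile itself. Again $\psi\equiv0$, and the robustness is $\frac12=\lim_{\beta\to\infty}\varphi_1(\beta)\ge R^\star(1)$.

\section{Optimal Consistency--Robustness Tradeoff (Theorem~\ref{thm:frontier})}\label{sec:main}

In this section, we choose $G$ for the remaining values of $C$ and prove the matching upper bound. Given $\beta>0$, write
\[
K\triangleq1+\frac1\beta,\qquad L\triangleq\ln K,
\qquad\text{so that}\qquad
\beta K=1+\beta,\qquad\varphi_C(\beta)=\beta K(1-C\beta L).
\]

\subsection{The Target Distribution}

\begin{lemma}\label{lem:log}
For each $C\in(0,1)$ there is a $\beta>0$ such that every prior admits a $C$-consistent and $\varphi_C(\beta)$-robust mechanism.
\end{lemma}

\begin{proof}
The quantity $(1+2\beta)L$ is continuous in $\beta$. It tends to $\infty$ as $\beta\to0$ and to $2$ as $\beta\to\infty$. Since $1+1/C>2$, we can choose $\beta$ with
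\begin{equation}\label{eq:beta}
C(1+2\beta)L=1+C .
\end{equation}
We apply Lemma~\ref{lem:target} to
\[
G(y)\triangleq C\beta\ln\frac{\beta K}{\beta K-y},
\]
which is increasing and convex on $[0,1]$, with $G(0)=0$ and $G(1)=C\beta L\le C$.

The concave function $y\mapsto Cy/v-G(y)$ has derivative $C/v-C\beta/(\beta K-y)$. For $v\ge K$ it is maximized at $y=0$, so $\psi(v)=0$. For $v\in[1,K]$ it is maximized at $y=\beta(K-v)\in[0,1]$, where $G(y)=C\beta\ln(K/v)$. Since $\int_1^K\ln(K/v)\dd v=1/\beta-L$, equation \eqref{eq:beta} gives
\[
\int_1^\infty\psi(v)\dd v
=C\beta\int_1^K\Bigl(\frac Kv-1-\ln\frac Kv\Bigr)\dd v
=C\bigl((1+2\beta)L-2\bigr)=1-C .
\]
So Lemma~\ref{lem:target} applies. Substituting $y=\beta(K-v)$, the resulting robustness is
\[
1-\int_0^1G(y)\dd y
=1-C\beta^2\Bigl(\frac1\beta-L\Bigr)
=\varphi_C(\beta)-\beta\bigl(1+C-C(1+2\beta)L\bigr)
=\varphi_C(\beta).\qedhere
\]
\end{proof}

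These choices have a simple explanation. Equation \eqref{eq:beta} says that $\varphi_C'(\beta)=0$. The function $G$ is chosen so that the maximizer $y=\beta(K-v)$ traces the revenue curve of the hard prior below, which makes \eqref{eq:key} tight on that prior.

\subsection{Worst-Case Robustness}

Let $\F_\beta$ be the prior with density $\beta K/v^2$ on $[1,K]$.\footnote{If $K>v_{\max}$, scale all valuations down. This affects neither consistency nor robustness.} Its revenue curve is $r(v)=v$ on $[0,1]$ and $r(v)=\beta(K-v)$ on $[1,K]$. Hence $\opt(\F_\beta)=1$, and its mean is $\mu=\beta KL$.

\begin{lemma}\label{lem:hard}
For all $C\in[0,1]$ and $\beta>0$, every $C$-consistent mechanism for $\F_\beta$ has expected revenue at most $\varphi_C(\beta)$ in the hallucinatory regime.
\end{lemma}

\begin{proof}
Let $X(v)\triangleq\E_s[x(s,v,\sH)]$, $P(v)\triangleq\E_s[p(s,v,\sH)]$, and $u(v)\triangleq vX(v)-P(v)$. IC gives $u(w)\ge u(v)+(w-v)X(v)$ for all $v,w$. So $u$ is convex and $1$-Lipschitz, with $u'=X$ almost everywhere. Thus $(u(v)/v)'=P(v)/v^2$ almost everywhere on $[1,K]$, and the revenue is
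\[
\int_1^KP(v)\frac{\beta K}{v^2}\dd v=\beta K\Bigl(\frac{u(K)}K-u(1)\Bigr)\le\beta u(K),
\]
where $u(1)\ge0$ by IR.

By consistency, type $(s,\sA)$ has utility at most $(1-C)s$. She could report $(K,\sH)$, so IC gives $s\,x(s,K,\sH)-p(s,K,\sH)\le(1-C)s$. For $s\le K$, we add $(K-s)\,x(s,K,\sH)\le K-s$ to obtain
\[
K\,x(s,K,\sH)-p(s,K,\sH)\le K-Cs .
\]
Averaging over $s\sim\F_\beta$ gives $u(K)\le K-C\mu$. The revenue is therefore at most $\beta(K-C\beta KL)=\varphi_C(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
For $C\in(0,1)$, achievability follows from Lemma~\ref{lem:log}, because $\varphi_C(\beta)\ge R^\star(C)$. The cases $C=0$ and $C=1$ were settled at the end of Section~\ref{sec:hidden}. For optimality, given $R>R^\star(C)$, pick $\beta$ with $\varphi_C(\beta)<R$ and apply Lemma~\ref{lem:hard}.
\end{proof}

\paragraph{Unbounded Priors.}
The proof is now complete in the model of~\cite{TTW26a}. It extends to valuations in $[0,\infty)$ and any prior with a finite monopoly price $p^*$, even one with infinite mean. For $C=0$ the seller posts $p^*$. For $C>0$ we make three changes.
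\begin{itemize}
\item In Step 3 of the price rule, search only over $[0,\max\{s,p^*\}]$. We still have $t\ge p^*$, and every price in $(t,s]$ still misses the target, so \eqref{eq:key} holds.
\item Set the fine to $v_0/(1-m)$, where $v_0>0$ satisfies $\P[t\le v_0]\ge m$. Type $(v,\sH)$ gets at least $m(v-v_0)$ from the truth and at most $mv-v_0$ from an $\sA$-report.
\item Use $g(s)=d(s)-(1-C)\min\{s,M\}$ in Lemma~\ref{lem:bet}, with $M$ as follows. Our functions $G$ satisfy $G(y)\ge cy$, with $c=C/K$ for $C<1$ and $c=1$ for $C=1$. So the middle term of \eqref{eq:key} vanishes for $v>M\triangleq\max\{p^*,1/c\}$. Integrating \eqref{eq:key} only up to $M$ gives $\E[(s-t)^+]\le(1-C)\E[\min\{s,M\}]$. Thus $g$ is integrable, $\E[g(s)]\le0$, and $d(s)-b(s)\le(1-C)s$ as before.
\end{itemize}

\section{Conclusion}

The frontier of Tang, Tao, and Wang is attained by a hidden posted price together with a fair bet, with the price chosen to meet a revenue target whose distribution depends only on $C$. Fixing this distribution in advance is what removes the search for a worst-case prior from the proof. We close with two questions.
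\begin{itemize}
\item The bet may leave the buyer with negative realized utility, and it may require the seller to pay her. What is the frontier under ex post individual rationality, or with nonnegative payments?
\item Can revenue targets be used with several bidders, or with signals that are only approximately accurate?
\end{itemize}

\begin{thebibliography}{TTW26b}

\bibitem[BS08]{BS08}
Dirk Bergemann and Karl H. Schlag.
Pricing without priors.
\emph{Journal of the European Economic Association}, 6(2--3):560--569, 2008.

\bibitem[CM88]{CM88}
Jacques Cr\'emer and Richard P. McLean.
Full extraction of the surplus in Bayesian and dominant strategy auctions.
\emph{Econometrica}, 56(6):1247--1257, 1988.

\bibitem[EM10]{EM10}
Serkan S. Eren and Costis Maglaras.
Monopoly pricing with limited demand information.
\emph{Journal of Revenue and Pricing Management}, 9:23--48, 2010.

\bibitem[FHL21]{FHL21}
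Yiding Feng, Jason D. Hartline, and Yingkai Li.
Revelation gap for pricing from samples.
In \emph{STOC}, 2021.

\bibitem[FLLT18]{FLLT18}
Hu Fu, Christopher Liaw, Pinyan Lu, and Zhihao Gavin Tang.
The value of information concealment.
In \emph{SODA}, 2018.

\bibitem[Har26]{Har26}
Jason Hartline.
Robustness in mechanism design.
arXiv:2610.01805, 2026.

\bibitem[LMM25]{LMM25}
Ilan Lobel, Humberto Moreira, and Omar Mouchtaki.
Randomly wrong signals: Bayesian auction design with ML predictions.
arXiv:2502.08792, 2025.

\bibitem[LV21]{LV21}
Thodoris Lykouris and Sergei Vassilvitskii.
Competitive caching with machine learned advice.
\emph{Journal of the ACM}, 68(4), 2021.

\bibitem[Mye81]{Mye81}
Roger B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[TTW26a]{TTW26a}
Zhihao Gavin Tang, Yixin Tao, and Shixin Wang.
Optimal pricing with unreliable signals.
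arXiv:2604.02758, 2026.

\bibitem[TTW26b]{TTW26b}
Zhihao Gavin Tang, Yixin Tao, and Shixin Wang.
Pricing with an informed buyer.
arXiv:2602.18038, 2026.

\end{thebibliography}

\end{document}
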